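\documentclass[10pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\bar u}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Horizontal stripes from off-critical directional quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stripes perpendicular to a quenching line when the symmetry between the two phases is broken. Monteiro and Scheel constructed such stripes for an odd nonlinearity and mean composition $m=0$. We show that, for all but finitely many periods, a slow quench in the Cahn-Hilliard equation creates them at every composition $|m|<m_*$, where $m_*$ is the supremum of the means of all stripes of that period. This range is optimal up to its endpoints and exhausts $(-1,1)$ as the period grows. Small non-odd perturbations of the nonlinearity are allowed. The limit of small speed is singular: at zero speed, a small nonzero chemical potential destroys the striped front and replaces its wake by a cellular pattern.

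\medskip\noindent\textbf{Keywords.} Phase separation, directional quenching, Cahn-Hilliard, Allen-Cahn, off-critical mixtures.
\end{abstract}

\section{Introduction}

We are interested in a binary mixture that separates behind a line moving with speed $c\geq0$, and in how the resulting pattern depends on the composition of the mixture. In the frame of the line, with $\mu(x)=-\mathrm{sign}(x)$, steady states solve
\begin{align}
\Delta u+cu_x+\mu(x)u-u^3&=\nu &&\text{(Allen-Cahn, AC)},\label{ac}\\
-\Delta\big(\Delta u+f(x,u)\big)+cu_x&=0&&\text{(Cahn-Hilliard, CH)}.\label{ch}
\end{align}
Here $f(x,u)=\mu(x)u-u^3+\alpha g_\pm(u)$ for $\pm x>0$, with arbitrary $g_\pm\in C^\infty(\R)$. The standard model is $\alpha=0$. In that case, \eqref{ch} reduces at $c=0$ to \eqref{ac}, with constant chemical potential $\nu$.

Monteiro and Scheel \cite[Thm.~1]{MS} proved that for each $\kappa>\pi$, equation \eqref{ac} with $c=\nu=0$ has a solution $\Xi(x,y)$ that connects a horizontal stripe pattern $\bu(y)$ of half-period $\kappa$, at $x=-\infty$, to $u=0$ at $x=+\infty$. They continued $\Xi$ to small $c>0$ in both equations \cite[Props.~1.4, 1.7]{MS}. Their solutions are odd in $y$, which restricts the result to the critical composition $m=0$. They single out $\nu\ne0$ and non-odd nonlinearities as open problems.

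Later work extended this in other directions. Monteiro \cite{Mo} continued the odd AC stripes to the range $c^2/4+\pi^2/\kappa^2<1$. Small asymmetries were treated in \cite{MS2,Mo} for a single interface in AC, where they change the contact angle. For CH, time-periodic patterns were obtained by Hopf bifurcation when the unstable region is bounded \cite{GS,GH}. Foard and Wagner \cite{FW} surveyed quenched patterns numerically, and asked over which range perpendicular lamellae form stably in off-critical mixtures. We know of no existence result for such lamellae with $m\neq0$. We prove one for the whole range of compositions that mass conservation allows.

\subsection{Stripes of prescribed composition}

Fix $\kappa>\pi$ and set $b=\kappa/2$, $I=(-b,b)$, $S=\R\times I$. We work in $S$ with Neumann conditions for $u$ and for the chemical potential $\Delta u+f(x,u)$. Even reflection then gives solutions in the plane with period $2\kappa$ in $y$. No odd symmetry is imposed. A \emph{stripe} of half-period $\kappa$ is a nonconstant increasing solution of
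\begin{equation}\label{stripe}
U''+U-U^3=\nu\ \text{ in } I,\qquad U'(\pm b)=0 .
\end{equation}
Write $\av{\cdot}$ for the mean over $I$, and let $m_0=\sqrt{(1-\pi^2/\kappa^2)/3}$ and $\nu_1=m_0-m_0^3$.

\begin{Proposition}[Stripes]\label{p:stripes}
A stripe $U_\nu$ exists precisely when $|\nu|<\nu_1$. It is unique, analytic in $\nu$, and $|U_\nu|<1$. The Neumann operator $L_\nu=\partial_y^2+1-3U_\nu^2$ has one positive eigenvalue $\ell(\nu)^2$, and all others are negative. Let
\[
M(\nu)=\av{U_\nu},\qquad m_*(\kappa)=\sup_{|\nu|<\nu_1}|M(\nu)|.
\]
There is $\nu_*\in(0,\nu_1]$ such that $M'>0$ on $(-\nu_*,\nu_*)$ and $M$ maps this interval onto $(-m_*,m_*)$. Moreover, $m_*(\kappa)\to1$ as $\kappa\to\infty$.
\end{Proposition}

This is essentially the known bifurcation diagram of the one-dimensional CH equation \cite{GN}. We include a short proof of the form needed here. Note that $U_0=\bu$.

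To treat both sides of the quench at once, put $U^-_\nu=U_\nu$ and let $U_\nu^+$ be the constant that solves $-U-U^3=\nu$. We write $M^\pm(\nu)$ and $L^\pm_\nu$ for the corresponding means and linearizations. The following table summarizes the results on fronts that create horizontal stripes.

\begin{center}
\begin{tabular}{lll}
 & balanced & unbalanced\\ \hline
$c=0$, AC/CH & yes \cite{MS} & none near $\Xi$, cellular wake instead (Thm.~\ref{t:zero})\\
$c\gtrsim0$, AC & yes \cite{MS,Mo} & none near $\Xi$ (Thm.~\ref{t:zero})\\
$c\gtrsim0$, CH & yes \cite{MS} & yes for $|m|<m_*$ (Thm.~\ref{t:main}), no for $|m|>m_*$ (Rem.~\ref{r:sharp})\\ \hline
\end{tabular}
\end{center}

Both theorems exclude a set $\cE\subset(\pi,\infty)$ of half-periods, defined in Section \ref{s:lin}. It depends on no parameter, and we prove in Proposition \ref{p:finite} that it is \emph{finite}.

\subsection{Main results --- zero speed}

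Our first result shows that the striped front $\Xi$ cannot be continued in the chemical potential. Its first part also covers AC at small speeds.

\begin{Theorem}[Non-existence and cellular patterns, $\nu\neq0$]\label{t:zero}
Let $\kappa\in(\pi,\infty)\setminus\cE$. There is $\delta>0$ such that the following holds for $0<|\nu|<\delta$.
\begin{enumerate}
\item[(i)] For $0\le c<\delta$, no solution of \eqref{ac} in $S$ with $\|u-\Xi\|_\infty<\delta$ converges uniformly to a function of $y$ as $x\to-\infty$.
\item[(ii)] For $c=0$, there is a solution with $\|u-\Xi\|_\infty=O(|\nu|)$ that converges to $U_\nu^+$ as $x\to+\infty$. As $x\to-\infty$, it is exponentially asymptotic to a doubly periodic solution whose modulation in $x$ has amplitude comparable to $|\nu|$.
\end{enumerate}
\end{Theorem}

The obstruction is the pair of spatial exponents $\pm i\ell$, which describes undulations of the stripe width. Oddness in $y$ hides this mode. Without oddness, its absence is a condition of codimension one, as for embedded solitons \cite{YMK}.

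\subsection{Main results --- small speeds}

For CH with $c>0$ the chemical potential is no longer constant, and this removes the obstruction. The following is our principal result.

\begin{Theorem}[CH existence at all admissible compositions]\label{t:main}
Let $\kappa\in(\pi,\infty)\setminus\cE$ and $|m|<m_*(\kappa)$. There are $\delta,C>0$ such that, for $0<c<\delta$ and $|\alpha|<\delta$, equation \eqref{ch} has a solution in $S$ with
\[
\lim_{x\to+\infty}u(x,y)=m,\qquad \lim_{x\to-\infty}u(x,y)=U(y),\qquad \av U=m .
\]
The convergence is exponential and uniform in $y$, and $U$ is nonconstant. For $\alpha=0$, $U$ is the stripe $U_\nu$ with $|\nu|<\nu_*$ and $M(\nu)=m$. Furthermore,
\begin{equation}\label{profile}
\big|u(x,y)-\Xi(x,y)-U^\pm_{P^\pm(cx)}(y)+U_0^\pm(y)\big|\le C(c+|\alpha|)\qquad\text{for }\pm x\geq0,
\end{equation}
where $P^\pm(X)$ solves
\begin{equation}\label{slow}
\frac{dP}{dX}=M^\pm(P)-m\quad\text{on }\pm X\geq0,\qquad P(0)=0 .
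\end{equation}
\end{Theorem}

Thus, on bounded sets, the front converges as $c,\alpha\to0$ to the same symmetric solution $\Xi$ for every $m$. Two layers of width $1/c$ adjust the composition to $m$. The layer ahead of the quench is analogous to the solute layer in the Jackson-Hunt theory of off-eutectic growth \cite{JH}.

\begin{Remark}[CH non-existence, $|m|>m_*$]\label{r:sharp}
Let $\alpha=0$ and $c>0$, and let a bounded solution connect a stripe $U$ to the constant $m$. For $P=\av{\Delta u+f(x,u)}$, the quantity $P'-c\av u$ is constant. Hence $P'$ has limits at $\pm\infty$. These vanish, because local averages of $P$ are bounded. Therefore $\av U=m$, which forces $|m|\le m_*(\kappa)$ and $|m|<1$.
\end{Remark}

Since $\cE$ is finite and $m_*\to1$, we obtain a complete description of the possible compositions.

\begin{Corollary}
For $\alpha=0$, a CH front with $c>0$ that turns the state $u=m$ into horizontal stripes exists if and only if $|m|<1$. For such $m$, every sufficiently large half-period occurs at all sufficiently small speeds.
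\end{Corollary}

This includes $1/\sqrt3<|m|<1$, where the homogeneous mixture is linearly stable on both sides of the quench.

The proofs use a far-field/core decomposition, as in \cite{LS,MS2}. Two further ingredients are needed. First, we show that $\Xi$ is nondegenerate under \emph{even} perturbations, for which $0$ lies in the essential spectrum. Second, we construct the slow layer in the wake. The stripe family is not normally hyperbolic, and we rely on a damping of order $c$ that mass transport induces in the undulation mode.

\paragraph{Outline.} Section \ref{s:stripes} proves Proposition \ref{p:stripes}, and Section \ref{s:core} establishes nondegeneracy of $\Xi$. Theorems \ref{t:zero} and \ref{t:main} are proved in Sections \ref{s:zero} and \ref{s:speed}. Section \ref{s:disc} lists open problems.

\paragraph{Notation.} We write $\av{u,v}=\av{uv}$, $\Pi u=u-\av u$, and $\|\cdot\|$ for $L^2$ norms. The space $H^2(S)$ includes the Neumann condition. A subscript $\eta$, as in $H^2_\eta$, indicates the weight $e^{\eta\sqrt{1+x^2}}$. The smooth cutoffs $\chi_\pm$ vanish for $\pm x\le1$ and equal $1$ for $\pm x\geq2$. Solutions and their chemical potentials lie in $H^2_{\rm loc}$ across $x=0$.

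\section{One-dimensional stripes and proof of Proposition \ref{p:stripes}}\label{s:stripes}

\subsection{Phase plane analysis}

Schaaf's criterion \cite{Sch} states that the period of the orbits of $U''+g(U)=0$ around a center has positive derivative with respect to the energy, provided that $5g''^2>3g'g'''$ where $g'>0$, and $gg''<0$ where $g'=0$. Both conditions hold for $g=U-U^3-\nu$ whenever this cubic has three distinct real roots. With $u_0$ the middle root, the half-period therefore increases from $\pi/\sqrt{1-3u_0^2}$ to $\infty$. This gives existence exactly for $|\nu|<\nu_1$, uniqueness, and analyticity.

The derivative of the orbit with respect to its energy solves $L_\nu\xi=0$ with $\xi'(-b)=0$. It has exactly one zero, by Sturm separation with $U'$. Monotonicity of the period gives $\xi(b)\xi'(b)>0$. Hence $0$ lies strictly between the first and second Neumann eigenvalues.

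For fixed small $\nu>0$ and $\kappa\to\infty$, the orbit approaches the loop homoclinic to the largest root of $g$. So $M(\nu)$ tends to that root, which tends to $1$ as $\nu\to0$. Together with the bound $|U|<1$ below, this shows that $m_*\to1$.

\subsection{Monotonicity of the mean}

Since $M$ is odd, let $\nu\geq0$. Define $h$ by the first integral
\[
2U'^2=U^4-2U^2+4\nu U+h=(1-U^2)^2+4\nu U-(1-h).
\]
Evaluating the right side at $\max U\in(0,1)$ and at $-\max U$ gives $h<1$ and $|U|<1$. Let $s=\av{U^2}$ and $W(y)=\int_{-b}^y(U^2-s)$. Direct differentiation yields
\begin{equation}\label{ids}
L_\nu(1-U^2)=1-h-6\nu U,\qquad L_\nu\big(U'W-U^3+(2-s)U-3\nu\big)=2(s-h)U-\nu(1+3s).
\end{equation}
Both arguments of $L_\nu$ satisfy Neumann conditions. Their means are $1-s$ and $-\nu$, because $\av{U^3}=M-\nu$ and $\av{U'W}=sM-\av{U^3}$.

Set $A=1-s>0$ and $B=s-h$. Primes on scalar quantities will denote $\nu$-derivatives. Adding the averaged first integral to $\av{U'^2}=-\av{UU''}$ gives
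\begin{equation}\label{virial}
3\av{U'^2}=3\nu M-B .
\end{equation}
The energy $\av{\frac12U'^2+\frac14U^4-\frac12U^2+\nu U}$ therefore equals $\nu M-s/3+h/12$. Its derivative is $M$, so $h'=4s'-12\nu M'$. We also pair \eqref{ids} with $\partial_\nu U=L_\nu^{-1}1$. Altogether,
\begin{equation}\label{odes}
3\nu A'=A-(1-h)M',\qquad BA'=\nu-\nu(1+3s)M',\qquad B'=3A'+12\nu M' .
\end{equation}
In particular, $M'(0)>0$. For $r=\nu/A$ we find $3A^2r'=2A+(1-h)M'$, so $r'>0$ wherever $M'\geq0$. Eliminating $A'$ gives
\[
DM'=AB-3\nu^2,\qquad D=B(A+B)-3\nu^2(1+3s).
\]

Suppose that $M'(\nu_0)=0$ with $\nu_0>0$. There $B=3\nu r$, so \eqref{virial} gives $0<r<M$, and $D=9\nu^2(r^2-s)<0$. By \eqref{odes}, $(AB-3\nu^2)'$ equals $\nu(r^{-2}-5)$ up to a smooth multiple of $M'$. Hence, near $\nu_0$,
\begin{equation}\label{Mpp}
M''=\nu(5-r^{-2})/|D|+(\text{smooth function})\cdot M' .
\end{equation}
We claim that $r(\nu_0)^2<1/5$. Otherwise, \eqref{Mpp} and $r'(\nu_0)>0$ give $M'>0$ just to the right of $\nu_0$. At a next zero of $M'$ we would have $r^2>1/5$ and $M''>0$, which is impossible. So $M$ and $r$ increase on $(\nu_0,\nu_1)$. Both tend to $m_0$, since $U_\nu\to m_0$. Thus $m_0^2>1/5$, and $M<m_0$ near $\nu_1$.

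On the other hand, with $k=\pi/\kappa$, the expansion in the amplitude $t$ reads
\[
U=M-t\cos k(y+b)-\frac{m_0t^2}{2k^2}\cos 2k(y+b)+O(t^3),\qquad M^2-m_0^2=\frac{5m_0^2-1}{4k^2}\,t^2+o(t^2).
\]
This is a contradiction and proves the claim. By \eqref{Mpp}, every critical point of $M$ in $(0,\nu_1)$ is a strict maximum, so there is at most one. Let $\nu_*$ be this point, or $\nu_*=\nu_1$ if there is none. Since $M\to m_0>0$ at $\nu_1$, the proposition follows.\qed

\section{The balanced front at zero speed --- nondegeneracy}\label{s:core}

We use the following facts from \cite[Thm.~1, Lem.~5.4]{MS}. The solution $\Xi$ is odd in $y$ and vanishes at $y=0,\kappa$. On $\R\times(0,\kappa)$ it is non-increasing in $x$, with limits $\bu$ and $0$, so that $0<\Xi\le\bu$. The operator
\[
\cL=\Delta+\mu(x)-3\Xi^2
\]
is negative definite on that strip with Dirichlet conditions. Throughout, $a=\max\bu$ and $\eps=1-a^2$.

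\subsection{Properties of the front, uniformly in the period}

\begin{Lemma}[Uniqueness and decay]\label{l:bounds}
On $\R\times(0,\kappa)$, $\Xi$ is the only solution of $\Delta u+\mu u-u^3=0$ with $0<u\le\bu$ and $u\to\bu$ as $x\to-\infty$. It satisfies
\begin{equation}\label{decay}
\bu-\Xi\le2ae^{2ax/3}\quad(x\le0),\qquad \Xi\le ae^{-x}\quad(x\geq0).
\end{equation}
Moreover, $\Xi_y=0$ on $\partial S$ and $\Xi_y>0$ in $S$.
\end{Lemma}

\begin{proof}
We use the sweeping method. Let $u$ be such a solution, and let $0\le\Phi\le\bu$ be a weak subsolution. By Hopf's lemma, $u/\bu$ is bounded below by a positive constant on $x\le0$, and it tends to $1$ at $-\infty$. Let $t\in(0,1]$ be maximal with $t\Phi\le u$ on $x\le0$. Since $t\Phi$ is a subsolution and $-u-u^3$ is decreasing, the inequality extends to $x>0$. If $t<1$, the strong maximum principle and Hopf's lemma show that $(u-t\Phi)/\bu$ has a positive lower bound on $x\le0$. This contradicts maximality. Hence $\Phi\le u$. Uniqueness follows, and with it the symmetry about $y=b$.

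Now let $j=\tanh(-ax/3)$ and $k=(j-j^3)/8$. Set $\Phi=j\bu+k\bu^3$ for $x\le0$ and $\Phi=0$ for $x>0$. Since $j+k\le1$, we have $\Phi\le\bu$ and $\Phi^3\le\bu^3(j^3+3k\bu^2)$. Using $\bu^2+\bu'^2\geq a^2/2$, we find for $x<0$
\[
\Phi_{yy}+\Phi-\Phi^3\geq6k\bu(\bu^2+\bu'^2)\geq3a^2k\bu,\qquad
\Phi_{xx}=\tfrac{a^2}9k\big(-16\bu+(12j^2-8)\bu^3\big)\geq-\tfrac83a^2k\bu .
\]
So $\Phi$ is a subsolution, and $\Xi\geq j\bu$ gives the first bound. The second follows by comparison with $ae^{-x}$.

Finally, $\cL\Xi_y=0$ in $\R\times(0,b)$, with nonnegative boundary values. Test with $\min(\Xi_y,0)\cosh^{-2}(tx)$ for small $t>0$. Negativity of the Dirichlet operator gives $\Xi_y\geq0$, and the strong maximum principle gives $\Xi_y>0$.
\end{proof}

\subsection{The linearization}\label{s:lin}

Let $V^\pm=\partial_\nu U^\pm_\nu|_{\nu=0}$. Then $V^+=-1$ and, by \eqref{ids}, $V^-=(1-\bu^2)/\eps^2$. Define
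\[
e=\cL(\chi_-V^-+\chi_+V^+)-1,\qquad \cB:H^2_\eta(S)\times\R\to L^2_\eta(S),\quad\cB(v,\sigma)=\cL v+\sigma e .
\]
Here $\eta>0$ is small, locally uniformly in $\kappa$. The function $e$ lies in $L^2_\eta$ by \eqref{decay}.

We recall the Fredholm theory of elliptic operators on cylinders \cite{LM}. Such an operator is Fredholm when the weight avoids the real parts of the spatial exponents of the limiting operators. As the weight varies, the index changes by the number of exponents crossed, and the kernel is unchanged when none is crossed. The jump in $\mu$ is a relatively compact perturbation of a smooth coefficient.

For $\cL$, the only imaginary exponents are $\pm i\ell$, at $x=-\infty$. Its indices in the weights $-\eta$ and $\eta$ thus differ by $2$. They are opposite by duality. So $\cL$ has index $-1$ on $H^2_\eta$, and $\cB$ has index $0$.

We define $\cE$ as the set of $\kappa$ for which $\cB$ is not invertible. Equivalently, $\kappa\in\cE$ if there is a pair $(\psi,\sigma)\neq0$ with
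\begin{equation}\label{kernel}
\cL\psi=\sigma\ \text{ in }S,\qquad\psi_y|_{\partial S}=0,\qquad\psi-\sigma V^\pm\to0\ \text{ exponentially as }x\to\pm\infty .
\end{equation}

\begin{Proposition}[Nondegeneracy]\label{p:finite}
The set $\cE$ is finite.
\end{Proposition}

We will exclude \eqref{kernel} for $\kappa$ near $\pi$ and near $\infty$, and then use analyticity. We start with some preparations. The odd part of $\psi$ is a decaying solution of the Dirichlet problem, so it vanishes. We may therefore work on $0<y<b$ with Neumann conditions. Normalize $\|\psi\|_\infty=1$. Since $V^-(0)=\eps^{-2}$, we have $|\sigma|\le\eps^2$.

The operator $L_0$ leaves the span of $1$ and $\bu^2$ invariant, with eigenvalues $-1\pm\sqrt{1+3\eps^2}$. The two eigenfunctions have at most one zero in $(0,b)$, so they are the first two even eigenfunctions. Hence $\ell^2=\sqrt{1+3\eps^2}-1$, with eigenfunction $\phi=1-\bu^2+\ell^2/3$, and all other even eigenvalues are below $-2$.

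For $x<0$, the function $\tilde\psi=\psi-\sigma V^-$ solves
\begin{equation}\label{tilde}
\tilde\psi_{xx}+L_0\tilde\psi=3(\Xi^2-\bu^2)\psi=O(a^2e^{2ax/3}).
\end{equation}
Let $\beta(x)=\int_0^b\psi\phi\,dy$. Project \eqref{tilde} on $\phi$ and integrate from $-\infty$, where $\tilde\psi$ vanishes. This gives
\begin{equation}\label{norad}
|\beta(x)-\beta(-\infty)|\le Ca^2\|\phi\|_{L^1}\int_{-\infty}^x\min\{\ell^{-1},x-\xi\}\,e^{2a\xi/3}\,d\xi,\qquad x\le0,
\end{equation}
with $C$ independent of $\kappa$.

\subsection{Passing to the limits in the period}

\begin{Lemma}[Short periods]\label{l:short}
The set $\cE$ does not accumulate at $\pi$.
\end{Lemma}

\begin{proof}
Suppose that $\kappa_n\to\pi$ in $\cE$. Then $a\to0$, $\ell\to1$, $V^-\to1$ and $\phi\to4/3$, and the right side of \eqref{norad} is $O(a)$. Along a subsequence, $\sigma_n\to\sigma$.

Any local limit of $x$-translates of $\psi_n$ is a bounded Neumann solution of $\Delta\psi+\tilde\mu\psi=\sigma$ on $\R\times(0,\pi/2)$, where $\tilde\mu$ is a translate of $\mu$ or a constant $\pm1$. Its modes $\cos2jy$ with $j\geq1$ vanish, since $\tilde\mu-4j^2<0$. By \eqref{norad}, $\psi=\sigma$ wherever $\tilde\mu=1$.

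The untranslated limit also equals $-\sigma+C_1e^{-x}$ for $x>0$. Continuity of $\psi$ and $\psi_x$ at $x=0$ forces $C_1=\sigma=0$. Then every local limit of translates vanishes, contradicting $\|\psi_n\|_\infty=1$.
\end{proof}

For long periods, the point is that neighboring interfaces interact more strongly through the monostable region than through the wake.

\begin{Lemma}[Long periods]\label{l:long}
The set $\cE$ is bounded.
\end{Lemma}

\begin{proof}
Suppose that $\kappa_n\to\infty$ in $\cE$. We pass to subsequences freely and often drop $n$. All constants are independent of $n$.

Locally, $\bu\to T=\tanh(y/\sqrt2)$. We have $(1-\bu)''=\bu(1+\bu)(1-\bu)$, and $\bu(1+\bu)\geq16/9$ beyond a fixed value of $y$. Comparison with $\cosh\frac43(b-y)$ gives
\begin{equation}\label{epsb}
\eps\le Ce^{-4b/3},\qquad 0<\phi\le Ce^{-4y/3}\ \text{ on }(0,b).
\end{equation}
In particular, the right side of \eqref{norad} is $O(e^{x/2})$. Also, $\Xi_n$ converges locally to a solution $\Theta$ on $\R^2$. By Lemma \ref{l:bounds} and the strong maximum principle, $\Theta\to T$ as $x\to-\infty$ and $\Theta_y>0$.

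\emph{Step 1: the limit near the interface.} We use the Liouville theorem of \cite{BCN}: if a Schr\"odinger equation on $\R^2$ with bounded potential has a positive solution, then every bounded solution is a multiple of it. Thus $\psi_n\to s_0\Theta_y$ locally, for some $s_0\in\R$. Likewise, if $x_n\to-\infty$, every local limit of $\psi_n(\cdot+x_n,\cdot)$ has the form $s_1T'$. Passing to the limit in \eqref{norad}, with the help of \eqref{epsb}, gives $s_1=s_0$. Hence, for each $R$,
\[
\psi_n\to s_0\Theta_y\ \text{ uniformly on }\Omega=\{x\le R,\ 0\le y\le1\},\qquad\inf_\Omega\Theta_y>0 .
\]

\emph{Step 2: a lower bound for $\psi$.} Fix $0<\delta_0\le\inf_n\Xi_n(0,1)^3$. Let $\zeta(x)$ be a cutoff equal to $1$ for $x\le R-1$ and to $0$ for $x\geq R$, and set $\varphi=\delta_0+\zeta\Xi$. We have $\cL\Xi=-2\Xi^3$, and $\Xi^3\geq\delta_0$ for $x\le0$, $1\le y\le b$. With \eqref{decay}, this gives $\cL\varphi\le-\delta_0/2$ outside $\Omega$ for a large fixed $R$. Moreover, $\varphi$ satisfies the Neumann conditions outside $\Omega$.

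The maximum principle for bounded functions therefore holds outside $\Omega$, and it gives $1\le C(\sup_\Omega|\psi|+|\sigma|)$. So $s_0\neq0$, and we may assume that $s_0>0$. Then $\psi>0$ on $\Omega$, and a second application gives
\[
\hat\psi:=\psi+C_2\eps^2\geq0\quad\text{everywhere, for some }C_2\geq1 .
\]

\emph{Step 3: tails in the monostable region.} Let $K=(2,2+2\pi)$ and $\omega(x)=\sin\frac{x-2}2$. On $K\times(0,b)$ we have $3\Xi^2\le3e^{-4}<5/16$. So $\omega\sinh\frac54(b-y)$ and $\omega\cosh\frac54(b-y)$ are subsolutions of $\cL$ there. The functions $\Xi_y$ and $\hat\psi$ are nonnegative supersolutions, with a uniform positive lower bound on $K\times\{0\}$. Comparison yields $c_1>0$ with
\begin{equation}\label{tails}
-\Xi_{yy}(x,b)\geq c_1\omega(x)e^{-5b/4},\qquad\hat\psi(x,b)\geq c_1\omega(x)e^{-5b/4},\qquad x\in K .
\end{equation}

\emph{Step 4: the contradiction.} Apply Green's formula to $\psi$ and $\Xi_y$ on $(-b^2,\infty)\times(0,b)$. Since $\Xi_{yy}=0$ at $y=0$ and $\Xi_{yy}\le0$ at $y=b$, we obtain
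\begin{equation}\label{green}
\int_{-b^2}^\infty\big(\psi\,|\Xi_{yy}|\big)(x,b)\,dx=\sigma\int_{-b^2}^\infty\Xi(x,b)\,dx+\int_0^b\big(\Xi_y\psi_x-\psi\,\Xi_{xy}\big)(-b^2,y)\,dy .
\end{equation}
To estimate the last term, let $N(x)$ be the $L^2(0,b)$ norm of the part of $\tilde\psi$ orthogonal to $\phi$. Then $N\le2\sqrt b$, and \eqref{tilde} gives $N''\geq2N-C\sqrt b\,e^{x/2}$ weakly. Hence $N\le C\sqrt b\,e^{x/2}$. By \eqref{norad}, \eqref{decay} and elliptic estimates, the last term in \eqref{green} is $O(b^{3/2}e^{-b^2/2})$.

Now insert $\psi=\hat\psi-C_2\eps^2$ in \eqref{green}, and use \eqref{tails} and \eqref{epsb}. We find
\[
e^{-5b/2}\le Cb^2\eps^2+Cb^{3/2}e^{-b^2/2}\le Cb^2e^{-8b/3}.
\]
This is false for large $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:finite}]
Rescale $I$ to a fixed interval. By Lemma \ref{l:bounds} and elliptic compactness, $\Xi-\chi_-\bu\in H^2_\eta$ depends continuously on $\kappa$. For small $\eta$, $\cL$ is invertible on the odd functions in $H^2_\eta$. The analytic implicit function theorem then shows that this dependence is analytic.

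So $\cB$ is locally an analytic family of Fredholm operators of index $0$, and $\cE$ is locally the zero set of an analytic determinant. Since $(\pi,\infty)$ is connected, $\cE$ is either the whole interval or a closed discrete subset. By Lemmas \ref{l:short} and \ref{l:long}, it lies in a compact subinterval and is therefore finite.
\end{proof}

\section{Constant chemical potential --- non-existence and cellular patterns}\label{s:zero}

We prove Theorem \ref{t:zero}. From now on $\kappa\notin\cE$, and $\phi>0$ denotes the principal eigenfunction of $L_\nu$, normalized by $\av{\phi^2}=1$.

\subsection{Non-existence of stripes}

Suppose that $u$ is as in (i) and converges as $x\to-\infty$. The limit solves \eqref{stripe} and is close to $\bu$, so it equals $U_\nu$. We first show that the convergence is exponential.

Write $w=u-U_\nu=\beta(x)\phi+z$ with $\av{z,\phi}=0$. Put $Z=\av{z^2}$ and $E=-\av{L_\nu z,z}$, so that $E\geq\lambda Z$ for a fixed $\lambda>0$. For $x<0$, the quantity $\av{\frac12u_x^2-\frac12u_y^2+\frac12u^2-\frac14u^4-\nu u}$ has derivative $-c\av{u_x^2}\le0$. Comparison with its limit at $-\infty$ gives
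\[
\av{w_x^2}+\ell^2\beta^2-E\le o(\av{w^2})\qquad\text{as }x\to-\infty .
\]
Hence $\av{w^2}\le CE$ for $x\ll-1$. Pairing the equation with $z$ then gives
\[
Z''+cZ'=2\av{z_x^2}+2E+o(\av{w^2})\geq E\geq\lambda Z .
\]
So $Z$ decays exponentially, with a rate that is uniform for small $c$. Testing the inequality with bump functions gives the same decay for local integrals of $E$, and hence for $w$. On $x>0$, the maximum principle gives $|u-U_\nu^+|\le Ce^{-x}$. Thus, for a fixed small $\eta$,
\[
u=\Xi+\sum\nolimits_\pm\chi_\pm(U^\pm_\nu-U_0^\pm)+v,\qquad v\in H^2_\eta,\quad\|v\|_\infty=O(\delta).
\]

With this ansatz, \eqref{ac} is a $C^1$ equation for $(v,\nu,c)$ with values in $L^2_\eta$. It has the form
\[
\cB(v,\nu)=O\big(c+\nu^2+\delta\|v\|_{H^2_\eta}\big).
\]
Therefore $\|v\|_{H^2_\eta}+|\nu|\le Cc$, and the implicit function theorem shows that $(u,\nu)$ is determined by $c$. But $(-u(x,-y),-\nu)$ has the same properties. So $\nu=0$, which proves (i).

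\subsection{Existence of cellular patterns}

Let $c=0$ and $e_\vartheta=\cL\big(\chi_-\phi\cos(\ell x+\vartheta)\big)\in L^2_\eta$, with $\phi$ and $\ell$ taken at $\nu=0$. On $H^2_\eta$, the operator $\cL$ is injective and its range has codimension one.

Suppose that both $e_0$ and $e_{\pi/2}$ were in this range. We would obtain two solutions of $\cL\psi=0$ whose Wronskian $\av{\psi_1\psi_{2,x}-\psi_2\psi_{1,x}}$ vanishes at $+\infty$ but not at $-\infty$. This is impossible, since the Wronskian is constant. We can therefore fix $\vartheta$ such that $(v,\sigma)\mapsto\cL v+\sigma e_\vartheta$ is invertible.

On even $2\pi$-periodic functions of $\xi$, the kernel of $\omega^2\partial_\xi^2+L_\nu$ at $\omega=\ell(\nu)$ is spanned by $\phi\cos\xi$, and the eigenvalue crosses transversally in $\omega$. Bifurcation from a simple eigenvalue \cite{CR} gives a smooth family of doubly periodic solutions of $\Delta u+u-u^3=\nu$,
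\[
u^{\rm per}=U_\nu+r\phi\cos(\omega x+\vartheta)+O(r^2),\qquad\omega=\ell(\nu)+O(r).
\]
Set $u_r=\Xi+\chi_-(u^{\rm per}-\bu)+\chi_+U_\nu^+$. Its residual in \eqref{ac} is $\nu e+re_\vartheta+O(r^2+\nu^2)$ in $L^2_\eta$. Indeed, for $|x|\geq2$ the residual carries the factor $\Xi-U_0^\pm$, which absorbs the linear growth in $x$ caused by $\omega\neq\ell(0)$.

The contraction principle now gives $(v,\sigma)=O(|\nu|+r^2)$, continuous in $r$, such that $u_r+v$ has residual $(r-\sigma)e_\vartheta$. The intermediate value theorem yields $r=O(|\nu|)$ with $\sigma=r$. Since neither $e$ nor $e_\vartheta$ is in the range of $\cL$, projection on the cokernel shows that $r=r_1\nu+O(\nu^2)$ with $r_1\neq0$. This proves (ii).\qed

\section{Non-zero speed --- existence for Cahn-Hilliard}\label{s:speed}

We prove Theorem \ref{t:main}. Split the chemical potential as $P(x)+q$ with $\av q=0$. It suffices to find a zero $\mathbf u=(u,P,q)$ of
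\[
\cF(\mathbf u)=\big(\Delta u+f(x,u)-P-q,\ \ P'-c(\av u-m),\ \ \Delta q-c\,\Pi u_x\big),
\]
because then $\Delta(P+q)=cu_x$. We use the spaces
\[
\cX=H^2(S)\times H^1(\R)\times\Pi H^2(S),\qquad\cY=L^2(S)\times L^2(\R)\times\Pi L^2(S).
\]
The operator $G=(-\Delta)^{-1}\Pi$ is bounded from $L^2$ to $H^2$, symmetric and nonnegative.

By Proposition \ref{p:stripes}, there are compact intervals $J^\pm$ on which $\mp(M^\pm)'>0$, and whose interiors contain both $0$ and a root of $M^\pm=m$. By the implicit function theorem, the families $U^\pm_\nu$, $\nu\in J^\pm$, persist for small $\alpha$. They keep these properties and the signs of their eigenvalues. In Section \ref{s:layers} we use the perturbed families, and all constants are uniform in small $c$ and $\alpha$.

\subsection{The slow layers}\label{s:layers}

\begin{Lemma}[Linearization along a slowly varying family]\label{l:slow}
Let $Q:\R\to J^\pm$ satisfy $|Q'|+|Q''|\le C_0$. For small $c>0$, the operator
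\[
\cT(w,\rho,q)=\big(w_{xx}+L^\pm_{Q(cx)}w-\rho-q,\ \ \rho'-c\av w,\ \ \Delta q-c\,\Pi w_x\big)
\]
is invertible from $\cX$ to $\cY$, with $\|\cT^{-1}\|\le C/c$. The constants depend on $Q$ only through $C_0$.
\end{Lemma}

\begin{proof}
We treat the sign $-$. For the sign $+$, the operator $L^+_\nu$ is negative definite, and the same proof applies with $\beta=0$.

Let $\cT(w,\rho,q)=(h_1,h_2,h_3)$. After subtracting $(0,(\partial_x+1)^{-1}h_2,\Delta^{-1}h_3)$, we may assume that $h_3=0$ and $h_2\in H^1$. Then $q=-cGw_x$. Put
\[
F=\|h_1\|+\|h_2\|_{H^1},\qquad N=\|w\|_{H^2}+\|\rho\|_{H^1}.
\]
We show that $N\le CF/c$. Error terms in the equations below are measured in $L^2$.

Evaluate $L$, $\phi$, $\ell$ and $V=L^{-1}1$ at $\nu=Q(cx)$, and decompose
\[
w=\rho V+\beta(x)\phi+z,\qquad\av{z,\phi}=0 .
\]
The second equation gives $(\rho V)_x=O(cN+F)$ and $(\rho V)_{xx}=c\av{w_x}V+O(c^2N+F)$. The first equation becomes
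\begin{equation}\label{split}
(\beta\phi+z)_{xx}+\ell^2\beta\phi+Lz+c\av{w_x}V+cGw_x=O(c^2N+F).
\end{equation}
Test this with $z$. Since $(\beta\phi)_{xx}=\beta''\phi+O(cN)$ and $-L$ is coercive on $\phi^\perp$, we get
\begin{equation}\label{zest}
\|z\|_{H^1}\le C(cN+F),\qquad w_x=\beta'\phi+O(cN+F).
\end{equation}
Next, pair \eqref{split} with $\phi$ in $y$. We use $\av{\phi_x,\phi}=0$, $\av{V,\phi}=\av\phi/\ell^2$, and $\av{z_{xx},\phi}=-2\av{z_x,\phi_x}-\av{z,\phi_{xx}}$. The result is a weakly damped oscillator,
\begin{equation}\label{osc}
\beta''+\ell^2\beta+c\,\frac{\av\phi^2}{\ell^2}\,\beta'+c\av{G(\beta'\phi),\phi}=O(c^2N+F).
\end{equation}

The variation of $\ell$ is of the same order as the damping. We therefore use the multiplier associated with the classical adiabatic invariant,
\[
\frac{\beta'}\ell+\frac{\ell_x\beta}{2\ell^2}.
\]
When integrated against $\beta''+\ell^2\beta$, its two terms contribute $\pm\frac12\int\ell_x(\beta'^2/\ell^2-\beta^2)$, up to $O(c^2N^2)$. These contributions cancel.

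The commutator $[\ell^{-1/2},G]=G[-\Delta,\ell^{-1/2}]G$ is $O(c)$ on $L^2$, and $G\geq0$. So the last term on the left of \eqref{osc} contributes at least $-Cc^2N^2$. Since $\av\phi$ has a positive lower bound, the remaining term gives $c\|\beta'\|^2\le C(c^2N^2+FN)$. Testing \eqref{osc} with $\beta$ as well, we conclude that
\begin{equation}\label{best}
\|\beta\|_{H^1}^2\le C(cN^2+FN/c).
\end{equation}

Finally, $\av V=M'(Q)$, so $\rho'-cM'(Q)\rho=c\av{\beta\phi+z}+h_2$. As $M'$ is bounded away from zero, testing with $\rho$ gives $\|\rho\|\le C(\|\beta\|+\|z\|+F/c)$. Elliptic regularity gives $N\le C(\|\rho\|+\|\beta\|+\|z\|+F)$. With \eqref{zest} and \eqref{best}, we arrive at
\[
N^2\le C(cN^2+FN/c+F^2/c^2),
\]
and hence at $N\le CF/c$.

For constant $Q$, this estimate passes to each Fourier symbol in $x$. The symbols are boundary value problems of index zero on $I$, so $\cT$ is invertible in that case. The general case follows by the method of continuity along $tQ$, $0\le t\le1$.
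\end{proof}

For small $\tau$, let $P^\pm_\tau$ solve the differential equation in \eqref{slow} with $P(0)=\tau$. The flow is a uniform contraction on $J^\pm$ in the direction $X\to\pm\infty$. So $P^\pm_\tau$ stays in $J^\pm$ and converges exponentially to the root of $M^\pm=m$.

\begin{Proposition}[Existence of the layers]\label{p:layers}
There is $\gamma>0$ such that, for small $c>0$, $\alpha$ and $\tau$, the equation $\cF=0$ has a solution $\mathbf u^\pm_\tau$ on $\pm x>0$ with
\[
\Big\|e^{\gamma c|x|}\Big(\mathbf u_\tau^\pm-\big(U^\pm_{P^\pm_\tau(cx)},P^\pm_\tau(cx),0\big)\Big)\Big\|_{\cX(\pm x>0)}\le Cc^{3/2}.
\]
For fixed $c$ and $\alpha$, the difference is continuous in $\tau$ in this norm.
\end{Proposition}

\begin{proof}
With $X=cx$, $P=P^\pm_\tau(X)$ and $u_0=U^\pm_P$, define
\[
q_1=\partial_y^{-2}\Pi\,\partial_Xu_0,\qquad u_1=(L^\pm_P)^{-1}(q_1-\partial_X^2u_0),\qquad\mathbf u_{\rm a}=(u_0+c^2u_1,\,P,\,c^2q_1).
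\]
Here $\partial_y^{-2}$ is the Neumann inverse on functions of mean zero. The first and third components of $\cF(\mathbf u_{\rm a})$ are $O(c^4)$, and the second is $-c^3\av{u_1}$. These terms, as well as $u_1$ and $q_1$, decay exponentially in $|X|$. For small $\gamma$, the residual thus has weighted norm $O(c^{5/2})$, and $c^2u_1$, $c^2q_1$ have weighted norm $O(c^{3/2})$.

Extend $P$ to a function $Q:\R\to J^\pm$ as in Lemma \ref{l:slow}, smoothly in $\tau$. Conjugation with $e^{\pm\gamma cx}$ changes $\cT$ by $O(\gamma c)$. So the bound $\|\cT^{-1}\|\le C/c$ persists in this weight for a small fixed $\gamma$.

On $\pm x>0$ we have $\cF(\mathbf u_{\rm a}+\mathbf w)=\cF(\mathbf u_{\rm a})+\cT\mathbf w+\mathcal N(\mathbf w)$, where $\mathcal N(0)=0$. On a ball of radius $R\le1$ in the weighted space, $\mathcal N$ has Lipschitz constant $O(c^2+R)$, because $H^2\subset L^\infty$ and the weight is at least $1$ on this half-strip. Therefore
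\[
\mathbf w\mapsto-\cT^{-1}\Big[\mathbf 1_{\pm x>0}\big(\cF(\mathbf u_{\rm a})+\mathcal N(\mathbf w)\big)\Big]
\]
is a contraction, with constant $O(c^{1/2})$, on a ball of radius $Cc^{3/2}$. Its fixed point is continuous in $\tau$ and gives the solution.
\end{proof}

\subsection{Matching at the quenching line}

In this subsection, $U^\pm_\nu$, $L^\pm_\nu$ and $V^\pm$ again refer to $\alpha=0$. We decrease $\eta$ so that $\Delta$ is invertible on $\Pi H^2_\eta$, and so that $-\eta^2$ lies above all negative eigenvalues of $L^\pm_\nu$, $\nu\in J^\pm$.

The front we seek is not uniformly close to $\Xi$. We therefore need the following extension of the invertibility of $\cB$.

\begin{Lemma}[Uniform invertibility]\label{l:unif}
Let $Q^\pm:\{\pm x\geq0\}\to J^\pm$ satisfy $|Q^\pm(0)|+\|Q^\pm_x\|_\infty\le\delta_1$, and set
\[
\cL_Q=\Delta+\mu-3\Big(\Xi+\sum\nolimits_\pm\chi_\pm\big(U^\pm_{Q^\pm(x)}-U^\pm_0\big)\Big)^2 .
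\]
For small $\delta_1$, the map $(v,\sigma)\mapsto\cL_Qv+\sigma e$ is invertible from $H^2_\eta\times\R$ to $L^2_\eta$, uniformly in $Q^\pm$.
\end{Lemma}

\begin{proof}
For fixed $\nu\in J^\pm$, the operator $\partial_x^2+L^\pm_\nu$ is uniformly invertible in the weight $e^{\pm\eta x}$. Indeed, $(i\xi\mp\eta)^2+\lambda$ is bounded away from zero for real $\xi$ and all eigenvalues $\lambda$ of $L^\pm_\nu$.

Localize with a partition of unity of scale $\Lambda$. The commutators are $O(1/\Lambda)$, and freezing $Q^\pm$ costs $O(\Lambda\delta_1)$. Choosing $\Lambda$ and $R$ large and then $\delta_1$ small, we get
\begin{equation}\label{far}
\|v\|_{H^2_\eta}\le C\|\cL_Qv\|_{L^2_\eta}\qquad\text{for }v\text{ supported in }|x|>R .
\end{equation}

Suppose that $\delta_{1,n}\to0$, $\|v_n\|_{H^2_\eta}+|\sigma_n|=1$ and $\cL_{Q_n}v_n+\sigma_ne\to0$. The coefficients of $\cL_{Q_n}$ converge locally uniformly to those of $\cL$. Any weak limit of $(v_n,\sigma_n)$ thus lies in the kernel of $\cB$, and vanishes. By compactness and elliptic estimates, $\sigma_n\to0$ and $v_n\to0$ in $H^2_{\rm loc}$. Applying \eqref{far} to a cutoff of $v_n$ gives $v_n\to0$ in $H^2_\eta$, a contradiction.

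This proves a uniform a priori bound. Invertibility follows by the method of continuity along $tQ^\pm$, starting from $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\epsilon_0=c+|\alpha|$. For small $\tau=(\tau_-,\tau_+)$, set
\[
\mathbf u_\tau=(\Xi,0,0)+\sum\nolimits_\pm\chi_\pm\big(\mathbf u^\pm_{\tau_\pm}-(U_0^\pm,0,0)\big),\qquad
\mathbf e_\pm=\big(\cL(\chi_\pm V^\pm)-\chi_\pm,\ \chi_\pm',\ 0\big)\in\cY_\eta .
\]

\emph{The residual.} We claim that
\begin{equation}\label{res}
\cF(\mathbf u_\tau)=\tau_-\mathbf e_-+\tau_+\mathbf e_++O(\epsilon_0+|\tau|^2)\qquad\text{in }\cY_\eta .
\end{equation}
On $|x|\le2$, this follows from Taylor's formula and Proposition \ref{p:layers}. On $\pm x\geq2$, we have $\mathbf u_\tau=\mathbf u^\pm_{\tau_\pm}+(d,0,0)$ with $d=\Xi-U_0^\pm$. Let $u^\pm$ be the first component of $\mathbf u^\pm_{\tau_\pm}$, and let $f_0=f|_{\alpha=0}$. The residual there is
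\[
\Big(\big[f(x,u^\pm+d)-f(x,u^\pm)\big]-\big[f_0(x,U_0^\pm+d)-f_0(x,U_0^\pm)\big],\ \ -c\av d,\ \ -c\,\Pi d_x\Big).
\]
Since $u^\pm=U_0^\pm+\tau_\pm V^\pm+O(|\tau|^2+\epsilon_0|x|)$, the first component equals
\[
\tau_\pm(\cL V^\pm-1)+O\big(|d|(|\tau|^2+\epsilon_0|x|)\big).
\]
The decay of $d$ in \eqref{decay} now gives \eqref{res}.

\emph{The linear problem.} We claim that $(\mathbf v,\sigma_-,\sigma_+)\mapsto D\cF(\mathbf u_\tau)\mathbf v+\sum_\pm\sigma_\pm\mathbf e_\pm$ is uniformly invertible from $\cX_\eta\times\R^2$ to $\cY_\eta$. Up to $O(\epsilon_0)$ in operator norm,
\[
D\cF(\mathbf u_\tau)(v,\rho,q)=(\cL_Qv-\rho-q,\ \rho',\ \Delta q),\qquad Q^\pm(x)=P^\pm_{\tau_\pm}(cx).
\]
This system is triangular. The third equation determines $q$. The second equation, $\rho'+\sum_\pm\sigma_\pm\chi_\pm'=h_2$, has a solution in $H^1_\eta$ with $\sigma_-=0$ and $\sigma_+=\int h_2$. Its homogeneous solutions are $\sigma_\pm=\sigma$, $\rho=\sigma(1-\chi_--\chi_+)$. The first equation then prescribes $\cL_Qv+\sigma e$, and Lemma \ref{l:unif} applies.

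\emph{The nonlinear problem.} The remainder $\cF(\mathbf u_\tau+\mathbf v)-\cF(\mathbf u_\tau)-D\cF(\mathbf u_\tau)\mathbf v$ is uniformly quadratic on $\cX_\eta$. By \eqref{res} and the contraction principle, the equation
\[
\cF(\mathbf u_\tau+\mathbf v)=\sum\nolimits_\pm(\tau_\pm-\sigma_\pm)\mathbf e_\pm
\]
has a solution with $\|\mathbf v\|_{\cX_\eta}+|(\sigma_-,\sigma_+)|\le C_3(\epsilon_0+|\tau|^2)$. For fixed $c$ and $\alpha$, this solution is continuous in $\tau$. For small $\epsilon_0$, the map $\tau\mapsto(\sigma_-,\sigma_+)$ sends the disk $|\tau|\le2C_3\epsilon_0$ into itself. Brouwer's theorem gives a fixed point, at which $\cF(\mathbf u_\tau+\mathbf v)=0$.

The limits as $x\to\pm\infty$ are those of the layers in Proposition \ref{p:layers}, and they are attained exponentially. Since the slow flow is contracting, $P^\pm_{\tau_\pm}$ differs from the function $P^\pm$ in \eqref{slow} by $O(|\tau|+|\alpha|)$, uniformly in $X$. This gives \eqref{profile}.
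\end{proof}

\section{Discussion and open problems}\label{s:disc}

\paragraph{Exceptional periods and endpoints.} We do not know whether $\cE$ is empty. Our proof gives no information at such periods, nor at $|m|=m_*$, where the stripe branch folds or ends.

\paragraph{Larger speeds.} The admissible speeds in Theorem \ref{t:main} depend on $m$ and $\kappa$ and are not explicit. Determining the maximal speed would complete the existence part of the question in \cite{FW}.

\paragraph{Stability.} We make no claim about stability. Since $L_\nu-\xi^2$ has a positive eigenvalue for $|\xi|<\ell$, the wake is unstable to long undulations, even for $m=0$. At $\nu=0$, the band of unstable wavenumbers is exponentially small in $\kappa$, by \eqref{epsb}. A natural question is for which speeds this instability is only convective.

\paragraph{Other nonlinearities.} Section \ref{s:speed} makes no use of oddness. It needs a branch of stripes with one positive eigenvalue and $M'>0$, together with one nondegenerate front at zero speed for some chemical potential. Whether such a front exists for strongly asymmetric nonlinearities remains open.

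\end{document}
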